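\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Stress-free counterexamples to Borsuk's conjecture and inductive constructions for their diameter graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove Kalai's conjecture that every stress-free diameter graph in $\R^d$ is $(d+1)$-colourable. This conjecture was proposed as a way of saving Borsuk's conjecture for finite sets. Our examples have chromatic number at least $\frac{10}{9}d-O(\log^2 d)$. Since $2d$ colours always suffice, the largest possible excess over $d+1$ is of order exactly $d$. The graphs are built by an inductive sequence of vertex splits that respects a sparsity count, and the splits are then realised by small perturbations. We also record some consequences for generic bar-joint frameworks.
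\end{abstract}

\section{Introduction}

Many extremal configurations in combinatorial geometry satisfy far more equations than they have degrees of freedom. Rigidity theory detects such coincidences by means of equilibrium stresses, and it is natural to ask which phenomena survive when stresses are forbidden. In this paper we answer that question for Borsuk's partition problem. We begin with the problem and its proposed repair.

Borsuk \cite{Bor} asked whether every bounded set in $\R^d$ of positive diameter can be divided into $d+1$ parts of smaller diameter. For a finite set, the number of parts required is the chromatic number of its diameter graph, whose edges are the pairs at maximum distance. The answer is positive for $d\le3$. For finite sets in $\R^3$ this follows from the bound of $2n-2$ on the number of diameters among $n$ points (see \cite{Swa}). Kahn and Kalai \cite{KK} showed that in high dimensions the number of parts can be exponential in $\sqrt d$. Counterexamples are now known in much smaller dimensions (see \cite{Bon,JB}, for example), and also with diameter graphs of large girth \cite{BD}.

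Kalai suggested that the failure of Borsuk's conjecture is due to coincidences, and that it should disappear when the diameters impose independent constraints on the points. For finite sets his proposal reads as follows (see \cite{Kal}).

\begin{conjecture}[Kalai]\label{conj}
Every stress-free diameter graph in $\R^d$ is $(d+1)$-colourable.
\end{conjecture}

As Kalai observed, such graphs are $2d$-colourable. So the examples with superlinear chromatic number all carry stresses. So does Bondarenko's example \cite{Bon}, which is $315$-regular and lies in $\R^{65}$. To our knowledge, no stress-free example requiring more colours than the regular simplex was previously known. We will show that Conjecture \ref{conj} fails by a constant factor.

Our plan has a parallel in the work of Cruickshank and Schulze \cite{CS} on symmetric contact systems and pseudotriangulations, which builds on \cite{FJW}. They generate a class of sparse graphs by vertex splitting, and realise a split by placing the new objects very close to the old one. We start from a Kahn--Kalai configuration, splitting its vertices until the stresses disappear. Our graphs do not lie on a surface, so the splitting moves are different from theirs and we use none of their theorems. In $\R^3$, where diameter graphs do lie on a surface, Dam\'asdi \cite{Dam} has recently used rigidity arguments to settle the realisation problem for Reuleaux polyhedra.

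There are two difficulties. First, when two adjacent vertices are split, all pairs of their copies begin at the maximum distance, and the unwanted pairs must be shortened. We control this with a configuration of points and lines, at a cost of only $O(\log^2d)$ dimensions. Second, adding vertices one at a time with at most $d$ edges each can never force more than $d+1$ colours. We therefore finish by adding large cliques, whose vertices share the cost of the edges between them.

The main results are as follows.
\begin{enumerate}
\item We construct stress-free diameter graphs in $\R^d$ with chromatic number at least $\frac{10}9d-O(\log^2d)$ (Theorem \ref{thm_main}).
\item We give an inductive construction, by vertex splitting, of the underlying sparse graphs (Theorem \ref{thm_inductive}).
\item We show that every graph in the relevant class has a stress-free realisation (Proposition \ref{prop_realise}).
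\item We deduce that Borsuk's conjecture fails even for sets whose diameters can be deformed independently, and we give a version for generic point sets (Corollary \ref{cor_rigidity}).
\end{enumerate}

\subsection{Comments on the presentation}

We quote two substantial results, the Frankl--Wilson theorem and the Hales--Jewett theorem. Several other ingredients adapt known techniques, and these are credited where they occur. The combinatorial results are stated in Section \ref{sec_statements}. Their proofs involve no rigidity theory, and are postponed to Sections \ref{sec_game}--\ref{sec_orth} so that the geometric argument can be read first.

\section{Terminology and notation}

\subsection{Graphs}

Graphs are finite and simple, and $\chi(G)$ is the chromatic number of $G$. Some edges will be given a direction, in which case we call them \emph{arcs}. If there is an arc from $u$ to $v$ then we write $u\to v$ and call $v$ an \emph{out-neighbour} of $u$. A directed path uses arcs only. Directions play no part in the definition of a proper colouring.

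\subsection{Frameworks and stresses}

A \emph{framework} in $\R^d$ is a graph $G=(V,E)$ together with points $p_v\in\R^d$ for $v\in V$. A \emph{stress} is a function $\omega:E\to\R$ such that
\[
\sum_{v:\,uv\in E}\omega_{uv}(p_u-p_v)=0\qquad\text{for all }u\in V.
\]
The framework is \emph{stress-free} if its only stress is zero. Equivalently, the map $p\mapsto(|p_u-p_v|^2)_{uv\in E}$ has surjective derivative at $p$.

The \emph{diameter graph} of a finite set $X\subset\R^d$ with at least two points has vertex set $X$, and its edges are all the pairs at distance $\operatorname{diam}X$. We regard it as a framework in $\R^d$.

Tensor products carry the usual inner product, so $\ip{x\otimes y}{x'\otimes y'}=\ip{x}{x'}\ip{y}{y'}$.

\section{Diameter graphs and sparsity counts}

Let $s(d)$ be the largest chromatic number of a stress-free diameter graph in $\R^d$. Conjecture \ref{conj} asserts that $s(d)=d+1$. Our main result is the following.

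\begin{theorem}\label{thm_main}
There is a constant $C$ such that $s(d)\ge\frac{10}{9}d-C\log^2d$ for all $d\ge2$. In particular, Conjecture \ref{conj} is false in every sufficiently large dimension.
\end{theorem}

For comparison we recall the proof of Kalai's bound $s(d)\le2d$. A non-empty subgraph $(V',E')$ of a stress-free framework is stress-free. Translations preserve edge lengths, so $|E'|\le d|V'|-d$. Thus every such subgraph has a vertex of degree less than $2d$, and a greedy colouring uses at most $2d$ colours.

\subsection{Orthogonal realisations}

It is convenient to work with inner products instead of distances. An \emph{orthogonal realisation} of $G$ in $\R^d$ is a family of non-zero vectors $p_v\in\R^d$ such that, for distinct $u,v$, we have $\ip{p_u}{p_v}\ge0$, with equality if and only if $uv\in E$. We call it \emph{independent} if the only $\omega:E\to\R$ satisfying
\begin{equation}\label{eq_dep}
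\sum_{v:\,uv\in E}\omega_{uv}\,p_v=0
\end{equation}
at every vertex $u$ is $\omega=0$.

\begin{lemma}\label{lem_sphere}
If $G$ has an edge and has an independent orthogonal realisation in $\R^d$, then $s(d)\ge\chi(G)$.
\end{lemma}

\begin{proof}
If $\omega$ solves (\ref{eq_dep}) for the vectors $p_v/|p_v|$, then $\omega_{uv}/(|p_u||p_v|)$ solves it for the vectors $p_v$. So we may assume that all the $p_v$ are unit vectors. Two vertices with the same vector are non-adjacent and have the same neighbours. Deleting one of them preserves both the chromatic number and independence, so we may also assume that the $p_v$ are distinct.

Now $|p_u-p_v|^2=2-2\ip{p_u}{p_v}\le2$, with equality precisely on the edges. Hence $G$ is the diameter graph of these points. Let $\omega$ be a stress. Taking the inner product of the equilibrium equation at $u$ with $p_u$ gives $\sum_v\omega_{uv}=0$. Therefore $\omega$ satisfies (\ref{eq_dep}) and is zero.
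\end{proof}

\subsection{The base graph}

An \emph{orthogonality graph} in $\R^n$ is a finite set of unit vectors, two of which are adjacent when they are orthogonal. Here the inner products may have either sign. We start from the same graph as Kahn and Kalai.

\begin{theorem}[Frankl and Wilson \cite{FW}; see also \cite{KK}]
Let $r$ be an odd prime. A family of $2r$-subsets of a $4r$-set, no two of which meet in exactly $r$ elements, has at most $2\binom{4r-1}{r-1}$ members.
\end{theorem}

\begin{corollary}\label{cor_base}
For every odd prime $r$ there is an orthogonality graph $H$ in $\R^{4r}$ with $\chi(H)\ge2(3/2)^r$.
\end{corollary}

\begin{proof}
Take the normalised $\pm1$ vectors with $2r$ positive entries. Two of them are orthogonal exactly when they share $r$ positive entries. Hence
\[
\chi(H)\ge\frac{\binom{4r}{2r}}{2\binom{4r-1}{r-1}}=2\prod_{i=1}^r\frac{2r+i}{r+i}\ge2(3/2)^r.\qedhere
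\]
\end{proof}

\section{Properties of admissible graphs: statements}\label{sec_statements}

Fix an integer $h\ge1$ and an orthogonality graph $H$ in $\R^n$. Put $D=5h-1$ and $I=\mathbb Z/(2h+1)\mathbb Z$. A \emph{type} is an element of $I\times\{1,2\}$. For $i\in I$ let
\[
J_i=\{(i-1,1),\dots,(i-h,1)\}\cup\{(j,2):j\ne i\}.
\]
This is a set of $3h$ types.

We consider graphs whose vertices are divided into three classes.
\begin{itemize}
\item Each \emph{padding vertex} has a type, and a \emph{position} in $V(H)$.
\item Each \emph{core vertex} has a position in $V(H)$.
\item The \emph{crown vertices} are partitioned into cliques of size $2h+1$, called \emph{crowns}. The vertices of each crown are indexed by $I$.
\end{itemize}
Many vertices may share a position, and we think of them as copies of that vertex of $H$. The edges inside a crown are undirected, and all other edges are arcs. We say that such a graph is \emph{admissible} if it has no directed cycle and satisfies the following sparsity conditions.
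\begin{itemize}
\item[(A1)] The out-neighbours of a padding vertex are at most $D$ padding vertices of the same type, whose positions are adjacent in $H$ to its own.
\item[(A2)] The out-neighbours of a core vertex are at most $D$ core vertices, whose positions are adjacent in $H$ to its own, and at most one padding vertex of each type.
\item[(A3)] The out-neighbours of a crown vertex of index $i$ are at most $D$ core vertices and at most one padding vertex of each type in $J_i$.
\end{itemize}
An admissible graph is \emph{separated} if it also has the following two properties.
\begin{itemize}
\item[(B1)] There is at most one directed path from any vertex to any other.
\item[(B2)] There are distinct points $s_v$ and distinct lines $\ell_v$ in $\R^2$, one of each for every vertex $v$, such that $s_v\in\ell_u$ if and only if $u\to v$.
\end{itemize}

\begin{theorem}\label{thm_inductive}
If $\chi(H)\ge8h$, then there is a separated admissible graph $G$ with $\chi(G)\ge10h$.
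\end{theorem}

\begin{proof}
The proof occupies Sections \ref{sec_game} and \ref{sec_inductive}.
\end{proof}

The ratio $10/9$ can already be seen in (A3). A crown vertex has up to $8h-1$ out-neighbours, so a crown can force $(8h-1)+(2h+1)=10h$ colours. However, these arcs and the edges inside the crown amount to only $(8h-1)+h<9h$ edges per crown vertex.

Property (B1) will be used through the following lemma.

\begin{lemma}\label{lem_orth}
Suppose that a directed graph has no directed cycle, satisfies (B1), and has all out-degrees at most $D$. Then there are vectors $z_v\in\R^{D+1}$ such that, for every vertex $u$, the vectors $z_v$ with $u\to v$ are linearly independent and orthogonal to $z_u$.
\end{lemma}

\begin{proof}
This is proved in Section \ref{sec_orth}.
\end{proof}

\section{Realising the split graphs}

Throughout this section $G$ is a separated admissible graph and $m=2n+1$. In view of Lemma \ref{lem_sphere} and Theorem \ref{thm_inductive}, our task is to prove the following.

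\begin{proposition}\label{prop_realise}
The graph $G$ has an independent orthogonal realisation in dimension $9h+83m^2+84$.
\end{proposition}

\subsection{Separating the copies of a vertex}

Write $\R^m=\R^n\oplus\R^n\oplus\R$. Assign the unit vector $x_v=(x,0,0)$ to a padding vertex at position $x$, the vector $x_v=(0,x,0)$ to a core vertex at position $x$, and the vector $x_v=(0,0,1)$ to every crown vertex. By (A1)--(A3), $\ip{x_u}{x_v}=0$ whenever $u\to v$. Put
\[
c_v=\sqrt m\,\bigl(x_v\otimes x_v-\tfrac1m\mathrm{Id}\bigr)\in\R^{m^2}.
\]
Then $\ip{c_u}{c_v}=m\ip{x_u}{x_v}^2-1$. In particular $\ip{c_u}{c_v}=-1$ whenever $u\to v$.

As in \cite{KK}, the vectors $x_v\otimes x_v$ have non-negative inner products. They have too many orthogonal pairs, and the next lemma removes the unwanted ones by an arbitrarily small perturbation.

\begin{lemma}\label{lem_select}
There are non-zero vectors $q_v\in\R^{82m^2+81}$ such that, for distinct $u,v$, we have $\ip{q_u}{q_v}\ge0$, with equality if and only if $u$ and $v$ are joined by an arc.
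\end{lemma}

\begin{proof}
Repres the points and lines of (B2) in homogeneous coordinates. Thus $s_v,\ell_v\in\R^3$, and $\ip{\ell_u}{s_v}=0$ if and only if $u\to v$. Define
\[
\kappa_v^\pm=\tfrac12\bigl(\ell_v\otimes\ell_v\otimes s_v\otimes s_v\ \pm\ s_v\otimes s_v\otimes\ell_v\otimes\ell_v\bigr)\in\R^{81}.
\]
Then
\[
K(u,v):=\ip{\kappa_u^+}{\kappa_v^+}-\ip{\kappa_u^-}{\kappa_v^-}=\ip{\ell_u}{s_v}^2\ip{\ell_v}{s_u}^2 .
\]
So $K(u,v)$ is non-negative, and it vanishes exactly when $u$ and $v$ are joined by an arc. For $\eta>0$ let
\[
q_v=\bigl(x_v\otimes x_v,\ \eta\,\kappa_v^+,\ \eta\,\kappa_v^-\otimes c_v\bigr).
\]
Using the formula for $\ip{c_u}{c_v}$, we obtain
\[
\ip{q_u}{q_v}=\eta^2K(u,v)+\ip{x_u}{x_v}^2\bigl(1+\eta^2m\ip{\kappa_u^-}{\kappa_v^-}\bigr).
\]
Choose $\eta$ so small that the last bracket is positive for all $u,v$. Then both terms are non-negative. Both vanish on arcs, and the first is positive on every other pair.
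\end{proof}

\subsection{Removing the stresses}

\begin{proof}[Proof of Proposition \ref{prop_realise}]
Apply Lemma \ref{lem_orth} to the directed graph on $V(G)$ formed by the arcs from padding to padding vertices, from core to core vertices, and from crown to core vertices. This gives vectors $z_v\in Z:=\R^{5h}$.

Choose a basis $(a_i)_{i\in I}$ of $\R^{2h+1}$ with
\[
\ip{a_i}{a_i}=2h+1,\qquad\ip{a_i}{a_j}=-1\quad(i\ne j).
\]
This is possible because the prescribed Gram matrix has eigenvalues $1$ and $2h+2$. Let $(a_i^*)$ be the dual basis. The space $W=\R^{2h+1}\oplus\R^{2h+1}$ has a basis indexed by the types, namely
\[
b_{(j,1)}=(a_j^*,0),\qquad b_{(j,2)}=(0,a_j^*).
\]
Choose distinct angles $\theta_Q\in(0,\pi/2)$, one for each crown $Q$, and put
\[
w_{Q,i}=(\cos\theta_Q\,a_i,\ \sin\theta_Q\,a_i)\in W.
\]
We have
\begin{align}
&1+\ip{w_{Q,i}}{w_{Q',j}}=1+\cos(\theta_Q-\theta_{Q'})\ip{a_i}{a_j}\ge0,\label{eq_ww}\\
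&\ip{w_{Q,i}}{b_\tau}\ge0\quad\text{for every type }\tau.\label{eq_wb}
\end{align}
Equality holds in (\ref{eq_ww}) exactly when $Q=Q'$ and $i\ne j$. Equality holds in (\ref{eq_wb}) whenever $\tau\in J_i$.

We work in $\R^{82m^2+81}\oplus\R^{m^2}\oplus\R\oplus W\oplus Z$, which has the required dimension. For $\beta>0$ and $\eps\in\R$ define
\[
p_v(\eps)=\begin{cases}
(\,q_v,\ \beta|b_\tau|c_v,\ 0,\ \beta b_\tau,\ \eps^2z_v\,)&\text{if $v$ is a padding vertex of type }\tau,\\
(\,q_v,\ 0,\ 0,\ 0,\ \beta z_v\,)&\text{if $v$ is a core vertex},\\
(\,\eps q_v,\ 0,\ 1,\ w_{Q,i},\ 0\,)&\text{if $v$ has index $i$ in the crown }Q.
\end{cases}
\]
By Lemma \ref{lem_select} we can fix $\beta$ so small that $\ip{p_u(0)}{p_v(0)}>0$ whenever $u,v$ are non-adjacent and neither is a crown vertex.

Let $E_0$ be the set of edges joining two padding vertices, and let $E_1$ be the set of all other edges. Let $V_1$ be the set of core and crown vertices.

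\medskip\noindent\emph{Step 1: the edge equations hold up to order $\eps^2$.}
The ends of an edge $uv\in E_0$ have the same type $\tau$. So, for every $\eps$,
\begin{equation}\label{eq_E0}
\ip{p_u(\eps)}{p_v(\eps)}=\ip{q_u}{q_v}+\beta^2|b_\tau|^2\bigl(\ip{c_u}{c_v}+1\bigr)+\eps^4\ip{z_u}{z_v}=0.
\end{equation}
Now let $uv\in E_1$. The inner product is zero for an arc between core vertices. It is also zero for an arc leaving a crown vertex, by (A3) and the equality case of (\ref{eq_wb}). It equals $\beta\eps^2\ip{z_u}{z_v}$ for an arc from a core vertex to a padding vertex. By (\ref{eq_ww}), it equals $\eps^2\ip{q_u}{q_v}$ for an edge inside a crown. Hence
\begin{equation}\label{eq_E1}
\ip{p_u(\eps)}{p_v(\eps)}=O(\eps^2)\qquad\text{for all }uv\in E_1.
\end{equation}

\medskip\noindent\emph{Step 2: the equations for $E_1$ are independent at $\eps=0$.}
Suppose that $\omega:E_1\to\R$ satisfies
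\begin{equation}\label{eq_partial}
\sum_{v:\,uv\in E_1}\omega_{uv}\,p_v(0)=0\qquad\text{for all }u\in V_1.
\end{equation}
We claim that $\omega=0$.

Consider a crown $Q$, and write $\omega_{ij}$ for the value of $\omega$ on the edge between its vertices of indices $i$ and $j$. Project (\ref{eq_partial}) at the vertex of index $i$ onto the first summand of $W$. The core neighbours contribute nothing. By (A3), and since $\cos\theta_Q\ne0$, we get
\[
\sum_{j\ne i}\omega_{ij}a_j\in\operatorname{span}\{a_{i-1}^*,\dots,a_{i-h}^*\}.
\]
So the vector on the left is orthogonal to $a_i,a_{i+1},\dots,a_{i+h}$. Its inner product with $a_i$ is $-\sum_j\omega_{ij}$, and its inner product with $a_l$, for $l\ne i$, is $(2h+2)\omega_{il}-\sum_j\omega_{ij}$. Therefore $\omega_{il}=0$ for $l=i+1,\dots,i+h$. Every edge of $Q$ has this form for one of its ends $i$. Thus $\omega$ vanishes inside every crown.

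Suppose that $\omega$ is non-zero on some arc. As there is no directed cycle, we can choose $u\in V_1$ such that $\omega$ is non-zero on an arc leaving $u$ and is zero on all arcs entering $u$. Then (\ref{eq_partial}) is a non-trivial linear relation among the vectors $p_v(0)$ with $u\to v$. Their projections to $W\oplus Z$ are of two kinds. The core out-neighbours give vectors $(0,\beta z_v)$, which are independent by Lemma \ref{lem_orth}. The padding out-neighbours give vectors $(\beta b_\tau,0)$ with distinct types $\tau$. Together these projections are linearly independent, a contradiction. This proves the claim.

\medskip\noindent\emph{Step 3: solving the edge equations exactly.}
Let $y=(y_v)_{v\in V_1}$ be a family of displacement vectors, and put $y_v=0$ for padding vertices. Define the polynomial map
\[
F(y,\eps)=\bigl(\ip{p_u(\eps)+y_u}{p_v(\eps)+y_v}\bigr)_{uv\in E_1}.
\]
By (\ref{eq_E1}), $F(0,0)=0$ and $\partial_\eps F(0,0)=0$. The row dependencies of $\partial_yF(0,0)$ are the solutions of (\ref{eq_partial}), so this derivative is surjective. Restrict $y$ to a linear subspace on which it is bijective. The implicit function theorem gives a smooth solution $y(\eps)$ of $F(y(\eps),\eps)=0$ with $y(0)=0$. Differentiating shows that $y'(0)=0$, and so $y(\eps)=O(\eps^2)$.

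Put $\tilde p_v=p_v(\eps)+y_v(\eps)$, where $\eps>0$ is sufficiently small. These vectors are non-zero. By (\ref{eq_E0}) and the choice of $y(\eps)$, they are orthogonal along every edge.

\medskip\noindent\emph{Step 4: the non-edges.}
Let $u,v$ be distinct and non-adjacent. If neither is a crown vertex, then $\ip{p_u(0)}{p_v(0)}>0$ by the choice of $\beta$. If both are crown vertices, then they lie in different crowns and the same inequality follows from (\ref{eq_ww}). In these cases $\ip{\tilde p_u}{\tilde p_v}>0$ by continuity. If exactly one of them is a crown vertex, then (\ref{eq_wb}) gives
\[
\ip{\tilde p_u}{\tilde p_v}\ge\eps\ip{q_u}{q_v}-O(\eps^2),
\]
which is positive by Lemma \ref{lem_select}. So $\tilde p$ is an orthogonal realisation of $G$.

\medskip\noindent\emph{Step 5: independence.}
Suppose that $\omega$ satisfies (\ref{eq_dep}) for $\tilde p$. The equations at the vertices of $V_1$ say that $\omega|_{E_1}$ is a row dependency of $\partial_yF(y(\eps),\eps)$. This derivative is still surjective for small $\eps$, so $\omega$ vanishes on $E_1$.

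If $\omega$ does not vanish on $E_0$, choose a padding vertex $u$ such that $\omega$ is non-zero on an arc leaving $u$ and is zero on all arcs entering $u$. The padding vertices were not displaced in Step 3. So the projection to $Z$ of the equation at $u$ reads $\eps^2\sum_{u\to v}\omega_{uv}z_v=0$, contrary to Lemma \ref{lem_orth}. Hence $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By adjusting $C$ we may assume that $d$ is large. Bertrand's postulate provides an odd prime $r=O(\log d)$ with $2(3/2)^r\ge d$. Let $H$ be the graph of Corollary \ref{cor_base}, so that $m=8r+1$, and put
\[
h=\left\lfloor\frac{d-83m^2-84}{9}\right\rfloor.
\]
Then $h\ge1$ and $\chi(H)\ge d\ge8h$. Theorem \ref{thm_inductive} and Proposition \ref{prop_realise} give a graph of chromatic number at least $10h$ with an independent orthogonal realisation in a subspace of $\R^d$. By Lemma \ref{lem_sphere}, $s(d)\ge10h=\frac{10}9d-O(\log^2d)$.
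\end{proof}

\subsection{Consequences in rigidity theory}

Kalai also formulated his proposal in terms of deformations, asking only that every small deformation of the lengths of the diameters be induced by a deformation of the set. The first part of the next corollary shows that this version fails too. The second shows that the phenomenon does not depend on any exact equality between distances.

\begin{corollary}\label{cor_rigidity}
For every $d\ge2$ there is a graph $G$ with $\chi(G)\ge\frac{10}9d-C\log^2d$ and with the following properties.
\begin{enumerate}
\item $G$ is the diameter graph of a set $X\subset\R^d$. Every assignment of edge lengths sufficiently close to $\operatorname{diam}X$ is realised by a configuration near $X$ that depends smoothly on the lengths.
\item $G$ has a stress-free framework in $\R^d$, with coordinates algebraically independent over $\mathbb Q$, in which every edge is longer than every non-edge.
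\end{enumerate}
\end{corollary}

\begin{proof}
Take $G$ and $X$ from Theorem \ref{thm_main}. The edge length map is a submersion at $X$, so it has a smooth local section. This proves (1). Being stress-free and having all edges longer than all non-edges are open conditions that hold at $X$. Configurations with algebraically independent coordinates are dense, so (2) follows.
\end{proof}

\begin{remark}
We have not optimised the constants. The choice $r=47$ and $h=83\cdot377^2+86$ gives $s(d)\ge d+2$ for $d=10h-2<1.2\times10^8$. We do not know the least dimension in which Conjecture \ref{conj} fails, nor the asymptotic value of $s(d)/d$, which we have only located between $10/9$ and $2$. Our method says nothing about Kalai's companion conjecture for graphs of minimum distances, since it places the copies of a vertex close together.
\end{remark}

\section{A colouring game}\label{sec_game}

It remains to prove the results of Section \ref{sec_statements}. In this section and the next we assume that $\chi(H)\ge8h$, and we fix a set of $k=2D+1=10h-1$ colours. We first describe the required forcing of colours as a game, and afterwards convert a strategy into a graph. This is a familiar way to produce sparse graphs of large chromatic number; compare \cite{KW} and the augmented trees of \cite{AKRWZ}.

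There are two players. In each round Builder presents a new padding or core vertex, with arcs to earlier vertices, subject to (A1) and (A2). Painter gives it a colour that does not occur on its out-neighbours. Such a colour is called \emph{legal}. One always exists, since a vertex has at most $D+3h<k$ out-neighbours under the strategy below. Builder ends the game by presenting one crown, subject to (A3).

\begin{lemma}\label{lem_game}
Builder has a strategy that ends the game in a bounded number of rounds, and for which there is always a set $T$ of $8h-1$ colours such that every vertex of the crown has out-neighbours of all the colours in $T$.
\end{lemma}

\begin{proof}
The strategy has three phases.

\medskip\noindent\emph{Phase 1.} Builder treats each type $\tau$ in turn, running through the vertices $x$ of $H$ in a fixed order. At $x$ he considers the earlier vertices of type $\tau$ whose positions are adjacent to $x$, and selects one of each colour that occurs among them. He presents a padding vertex of type $\tau$ at position $x$, with arcs to the selected vertices. He moves on to the next type as soon as $D+1$ colours have appeared on the vertices of type $\tau$.

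Until that moment at most $D$ vertices are selected, so (A1) holds. The moment must arrive, for otherwise Painter would have produced a proper colouring of $H$ with at most $D$ colours.

After this phase the following is true.
\begin{itemize}
\item[$(*)$] Let $T$ be a set of at most $D+3h$ colours, and suppose that one core vertex of each colour in $T$ has been specified. Let $i\in I$. Then there is a set of vertices whose set of colours is $T$, and which consists of at most $D$ of the specified core vertices and at most one padding vertex of each type in $J_i$.
\end{itemize}
If $|T|\le D$ we simply take the specified vertices. Otherwise put $e=|T|-D\le3h$. The number of colours of $T$ that occur on any given type is at least
\[
(D+1)-(k-|T|)=e.
\]
So we can choose $e$ types in $J_i$, and greedily pick one vertex of each, so that their colours are distinct elements of $T$. For the other $D$ colours we use the specified core vertices. This proves $(*)$.

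\medskip\noindent\emph{Phase 2.} Builder runs through the vertices $x$ of $H$ once more. At $x$, let $T$ be the set of colours on the earlier core vertices whose positions are adjacent to $x$, and specify one such vertex of each colour. Builder presents a core vertex at position $x$, with arcs to the set given by $(*)$ for $i=0$. He stops as soon as $D+3h=8h-1$ colours have appeared on the core vertices.

Until then $(*)$ is applicable and (A2) holds. He must reach this point, for otherwise the core vertices would give a proper colouring of $H$ with fewer than $8h$ colours.

\medskip\noindent\emph{Phase 3.} Let $T$ be the set of $8h-1$ colours on the core vertices. Builder presents a crown, joining its vertex of index $i$ to the set given by $(*)$ for $T$ and $i$. This satisfies (A3) and has the required property.
\end{proof}

\section{Inductive construction of separated graphs}\label{sec_inductive}

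Fix the strategy of Lemma \ref{lem_game}. The possible sequences of Painter's answers are the nodes of a finite rooted tree. At a non-terminal node $\nu$ Builder presents a vertex, which we also denote by $\nu$, and there is one child for each legal colour. At a terminal node he presents a crown.

Let $R$ be the graph formed by all these vertices and crowns, with the arcs prescribed by the strategy. Every arc leads to a proper ancestor in the tree, so $R$ is admissible. It need not be separated, and we will achieve that by splitting its vertices.

Let $R_\nu$ be the subgraph of $R$ induced by the vertices presented at $\nu$ and at its descendants. A \emph{lift} of $R_\nu$ is a graph with arcs and crowns, together with a map $\pi$ from its vertices to $V(R_\nu)$, such that
\begin{itemize}
\item the vertices mapped to crown vertices are partitioned into crowns, each of which is mapped bijectively onto a crown, and
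\item the out-neighbours of each vertex $u$ are mapped bijectively onto the out-neighbours of $\pi(u)$ in $R_\nu$.
\end{itemize}
Classes, types, positions and indices are pulled back along $\pi$. Every lift is then admissible.

\subsection{The splitting move}

Let $\Sigma$ be a non-empty finite set. A \emph{combinatorial line} $L$ in $\Sigma^N$ is specified by a non-empty set of \emph{active} coordinates and a letter of $\Sigma$ for each of the other coordinates. Its points are the words $L(a)$, for $a\in\Sigma$, obtained by writing $a$ in every active coordinate.

\begin{theorem}[Hales and Jewett \cite{HJ}]\label{thm_HJ}
For every $\Sigma$ and $k$ there is an $N$ such that every $k$-colouring of $\Sigma^N$ has a monochromatic combinatorial line.
\end{theorem}

We define a lift $G_\nu$ of $R_\nu$ for each node $\nu$, working from the leaves to the root. If $\nu$ is terminal then $G_\nu$ is a single crown.

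Otherwise let $G'$ be the disjoint union of the graphs $G_\mu$ over the children $\mu$ of $\nu$, and put
\[
A=\{u\in V(G'):\pi(u)\to\nu\text{ in }R\},\qquad\Sigma=A\cup\{*\},
\]
where $*$ is an extra letter. Choose $N$ as in Theorem \ref{thm_HJ}. Take a copy $G'_L$ of $G'$ for each combinatorial line $L$ in $\Sigma^N$, and join every copy of every $a\in A$ by an arc to one new vertex. Now \emph{split} that vertex into an independent set with vertex set $\Sigma^N$, by moving the head of the arc from the copy of $a$ in $G'_L$ to $L(a)$. The resulting graph is $G_\nu$. It is a lift of $R_\nu$, with $\pi$ mapping all of $\Sigma^N$ to $\nu$.

This move is a variant of Tutte's construction of triangle-free graphs of large chromatic number \cite{Des}. The use of Ramsey theorems of Hales--Jewett type to carry out Tutte's construction geometrically, as in the next proof, is also known; see Davies \cite{Dav}.

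\begin{lemma}\label{lem_separated}
Each $G_\nu$ is separated.
\end{lemma}

\begin{proof}
We use induction. A single crown has no arcs, so we may take any distinct points and lines without incidences. Now let $\nu$ be non-terminal. The graph $G'$ satisfies (B1). It also satisfies (B2), as we see by applying generic affine maps to the configurations of the graphs $G_\mu$.

No arc leaves $\Sigma^N$, and no arc joins different copies of $G'$. So a directed path either stays in one copy $G'_L$, or runs in $G'_L$ to the copy of some $a\in A$ and then ends at $L(a)$. In the second case the two ends of the path determine $a$, because $a\mapsto L(a)$ is injective. Hence (B1) for $G_\nu$ follows from (B1) for $G'$.

For (B2), take a configuration for $G'$. Choose coordinates $(\xi,\zeta)$ so that the axis $\xi=0$ contains none of the points, and crosses the lines $\ell_u$ at distinct points $(0,t_u)$. Let $t_*$ be a real number different from all the $t_u$. Choose real numbers $\lambda_1,\dots,\lambda_N$ that are linearly independent over the field generated by $t_*$ and the $t_u$. To each word $w\in\Sigma^N$ assign the point
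\[
s_w=\Bigl(0,\ \sum_{j=1}^N\lambda_jt_{w_j}\Bigr).
\]
These points are distinct. For a combinatorial line $L$ with active set $S$ and fixed letters $L_j$ for $j\notin S$, put
\[
\alpha_L=\sum_{j\in S}\lambda_j\ne0,\qquad\gamma_L=\sum_{j\notin S}\lambda_jt_{L_j}.
\]
Represent $G'_L$ by the image of the configuration for $G'$ under the affine bijection
\[
(\xi,\zeta)\mapsto(\xi,\ \alpha_L\zeta+\gamma_L+\sigma_L\xi),
\]
where $\sigma_L\in\R$ will be chosen below. The incidences inside $G'_L$ are then correct.

The line of the copy of $u$ in $G'_L$ meets the axis at height $\alpha_Lt_u+\gamma_L$. Comparing the coefficients of the $\lambda_j$, we see that it contains $s_w$ if and only if $u\in A$ and $w=L(u)$. These are precisely the new arcs.

The points of $G'_L$ have $\xi\ne0$. So an incidence between a point of $G'_L$ and a line of $G'_{L'}$, for $L\ne L'$, occurs for at most one value of $\sigma_L-\sigma_{L'}$. The same is true of a coincidence between two points, or two lines, from these two copies. Choose the $\sigma_L$ to avoid these finitely many conditions. Finally, give the vertices of $\Sigma^N$ distinct new lines that contain none of the points. This proves (B2).
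\end{proof}

\subsection{Proof of Theorem \ref{thm_inductive}}

Let $G$ be the graph $G_\nu$ for the root of the tree. It is admissible, and it is separated by Lemma \ref{lem_separated}. Suppose that it has a proper $k$-colouring.

For each node $\nu$ the construction places various copies of $G_\nu$ inside $G$. An arc leaving such a copy ends at a vertex $v$ for which $\pi(v)$ is a proper ancestor of $\nu$. Call the copy \emph{consistent} if the colour of every such $v$ is Painter's answer to $\pi(v)$ in the play leading to $\nu$. At the root, $G$ itself is consistent.

Consider a consistent copy of $G_\nu$, where $\nu$ is non-terminal. The out-neighbours of each vertex in its set $\Sigma^N$ carry exactly the colours that are illegal at $\nu$. So only legal colours occur on $\Sigma^N$. By Theorem \ref{thm_HJ}, some combinatorial line $L$ is monochromatic. Let $\mu$ be the child of $\nu$ corresponding to its colour. An arc leaving the copy of $G_\mu$ in $G'_L$ either ends on $L$ or leaves our copy of $G_\nu$. Hence this copy of $G_\mu$ is consistent.

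Continuing in this way we reach a consistent crown. By Lemma \ref{lem_game}, all its vertices avoid a common set of $8h-1$ colours. This leaves $k-(8h-1)=2h$ colours for a clique with $2h+1$ vertices, which is impossible. Therefore $\chi(G)\ge k+1=10h$.\qed

\section{Orthogonal vectors on directed graphs}\label{sec_orth}

The last proof constructs vectors one at a time, in the manner of Lov\'asz, Saks and Schrijver \cite{LSS}. Property (B1) makes the necessary genericity easy to check.

\begin{proof}[Proof of Lemma \ref{lem_orth}]
Give each vertex new private out-neighbours of out-degree zero, which we call \emph{free vertices}, until every original vertex has out-degree exactly $D$. This preserves (B1). Regard the vectors $z_v\in\R^{D+1}$ at the free vertices as variables. For an original vertex $u$, with out-neighbours $v_1,\dots,v_D$ in a fixed order, define $z_u$ recursively by
\[
\ip{z_u}{x}=\det(z_{v_1},\dots,z_{v_D},x)\qquad\text{for all }x\in\R^{D+1}.
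\]
Then $z_u$ is orthogonal to each $z_{v_j}$, and it is non-zero exactly when these vectors are linearly independent. It is a polynomial function of the variables at the free vertices reachable from $u$.

We claim that this function is onto $\R^{D+1}$. By (B1), the vectors $z_{v_1},\dots,z_{v_D}$ depend on pairwise disjoint sets of variables. So, by induction, they can take arbitrary values independently of one another. Any non-zero $z\in\R^{D+1}$ is obtained by letting them be a suitably scaled and oriented basis of $z^\perp$, and zero is obtained trivially. This proves the claim.

In particular no $z_u$ vanishes identically. Hence there is a choice of the variables for which all the $z_u$ are non-zero. Discarding the free vertices gives the required vectors.
\end{proof}

\end{document}
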